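\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\mP}{\mathbb P}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mC}{\mathbb C}
\newcommand{\sO}{\mathcal O}
\newcommand{\sI}{\mathcal I}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ov}{\overline}

\title[Key varieties for $\mQ$-Fano 3-folds]{Key varieties for prime $\mQ$-Fano 3-folds of Gorenstein index 2 and genus at least 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takagi proved that five classes of prime $\mQ$-Fano 3-folds with only $1/2(1,1,1)$-singularities consist of linear sections of key varieties. We decide the existence of key varieties for all such 3-folds of genus at least 4. They fall into 18 classes. Eleven classes have a key variety, and one needs exactly two. The other six cannot be covered by countably many varieties, even by weighted complete intersections. Outside two classes of small codimension, we also find all extensions of every 3-fold, in all dimensions. In particular, Takagi's five key varieties are universal.
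\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
All varieties are complex. A \emph{$\mQ$-Fano variety} is a projective variety with terminal singularities and ample anticanonical divisor. It is \emph{prime} if $-K$ generates the group of $\mQ$-Cartier Weil divisors modulo numerical equivalence. Throughout, $X$ is a prime $\mQ$-Fano 3-fold whose singularities are $N\ge1$ points $P_i$ of type $1/2(1,1,1)$, and whose genus $g=h^0(-K_X)-2$ is at least 4.

Takagi \cite{Tak1} classified such 3-folds, for $g\geq 2$, by their Sarkisov links. For five of his classes he proved an analogue of the theorems of Gushel' and Mukai: all members of the class are linear sections of one rational $\mQ$-Fano variety of Picard number 1, the \emph{key variety} \cite[Thm.~1.1]{Tak3}. In \cite{Tak2} he left open whether every class has such a description. We show that the answer is no, and we determine exactly which classes of genus at least 4 have one.

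\subsection{Prime $\mQ$-Fano 3-fold and its mid point}
Let $f\colon Z\to X$ be the blow-up of all the $P_i$, with exceptional divisors $E_i$. Let $h\colon Z\to W\subset\mP^{g+1}$ be the anticanonical model. Following Takagi, we call $W$ the \emph{mid point}. It contains the planes $\Pi_i=h(E_i)$. We shall see that $X$ belongs to one of the following 18 classes, and that all of them occur.

\begin{center}\small
\begin{tabular}{|c|c|c|l|c|c|c|}\hline
Class&$g$&$N$&Planes&No.\ in \cite{Tak1}&Key varieties&Dimension\\\hline
4A&4&1&&4.3&1&21\\
4B&4&2&meeting&4.4&1&12\\
4C&4&3&all pairs meet&4.5&1&8\\
4D&4&4&all pairs meet&4.6&1&5\\
4E&4&5&all pairs meet&4.7&none&3\\
4F&4&2&disjoint&1.1&1&11\\
4G&4&3&one pair meets&1.2, 1.3&2&6\\\hline
5A&5&1&&1.4&1&12\\
5B&5&2&meeting&1.6&1&8\\
5C&5&2&disjoint&1.5&none&4, 6\\
5D&5&3&two pairs meet&1.7, 1.8&none&4\\\hline
6A&6&1&$\sigma$-plane&1.10&1&9\\
6B&6&1&$\rho$-plane&1.9&1&8\\
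6C&6&2&$\sigma$-planes&1.11&1&6\\\hline
7&7&1&&1.12&none&4, 5\\\hline
8A&8&1&$\sigma$-plane&1.13&1&5\\
8B&8&1&$\rho$-plane&4.8&none&3\\
8C&8&2&&1.14&none&3\\\hline
\end{tabular}
\end{center}

The classes are defined by the second, third and fourth columns. A $\sigma$-plane in a Grassmannian of 2-dimensional subspaces has the form $\{U\mid v\in U\subset \mC^4\}$, and a $\rho$-plane has the form $\mathrm G(2,3)$. Takagi's numbers are given for orientation. They refer to $X$ with a chosen singular point, so a class may carry two of them.

\subsection{Main result}
Put $R(X)=\bigoplus_m H^0(X,-mK_X)$. An \emph{extension} of a graded ring $R$ is a finitely generated, positively graded $\mC$-algebra $S$ with $S/(t_1,\dots,t_k)\simeq R$, where the $t_j$ form a homogeneous regular sequence. It is \emph{linear} if all the $t_j$ have degree 1.

For $R=R(X)$ we call $V=\Proj S$ an extension of $X$. We call $X$ a \emph{weighted complete intersection} in $V$, or a \emph{linear section} of $V$ in the linear case. A \emph{cone} over $V$ is the $\Proj$ of a polynomial ring over $S$ in finitely many variables of positive degrees, possibly none.

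Linear sections in the sense of \cite{Tak3} are linear sections in this sense. This follows from Kawamata--Viehweg vanishing, because $\Cl X$ is torsion free: by the singular Riemann--Roch formula, torsion would require eight singular points.

\begin{thm}[Embedding theorem]\label{main}\
\begin{enumerate}
\item For each of the classes 4A, 4B, 4C, 4D, 4F, 5A, 5B, 6A, 6B, 6C and 8A, there is a rational $\mQ$-Fano variety $\Sigma$ of Picard number $1$ such that every member of the class is a linear section of $\Sigma$. Its dimension is given in the table.
\item For the class 4G there are two such varieties, of dimension $6$, and every member is a linear section of exactly one of them. No single variety contains all members as weighted complete intersections.
\item For each of the classes 4E, 5C, 5D, 7, 8B and 8C, and any countable set of varieties $\Proj S$, some member of the class is a weighted complete intersection in none of them.
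\end{enumerate}
\end{thm}

\begin{thm}[Extension theorem]\label{ext}
Suppose that $X$ is not of class 4A or 4B. There are one or two linear extensions of $X$, which are not cones and have the dimensions in the table, such that every extension of $X$ is a cone over a linear section of one of them. In the cases \textup{(1)} and \textup{(2)} of Theorem \ref{main}, this maximal extension is $\Sigma$.
\end{thm}

Theorem \ref{main}(1) for 4F, 5A, 6A, 6B and 8A is \cite[Thm.~1.1]{Tak3}, and our $\Sigma$ is Takagi's in these cases. The classes 4A and 4B have codimension 3 and 4, and weighted formats for them are known in substance; see \cite{CR,BKR}, and \cite{CD,Tak4} for key varieties in codimension 4. To our knowledge the remaining assertions are new. We do not treat genus 2 or 3.

\subsection{Structure of the paper}
The idea of extending the mid point is Takagi's. He then reaches $\Sigma$ by flops and flips. We use instead the unprojection of Kustin--Miller and Papadakis--Reid \cite{PR}, in a form close to the parallel unprojection of \cite{NP}. This gives a correspondence between \emph{all} linear extensions of $X$ and the extensions of $W$ together with its planes (Section \ref{pre}). Sections \ref{g4}--\ref{g678} classify the latter. Theorem \ref{ext} is modelled on the universal extensions of canonical curves in \cite{CDS}. Section \ref{exist} shows that the classes are nonempty, and Sections \ref{emb} and \ref{non} finish the proofs.

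\medskip\noindent\textbf{Notation and Conventions.}
We put $H=-K_Z$, $E=\sum E_i$ and $\Pi=\bigcup\Pi_i$. The space of linear forms vanishing on $\Pi_i$ is $L_i$. The linear span is written $\langle\ \rangle$, and $A*\mP^{r-1}$ is the cone over $A$ with vertex $\mP^{r-1}$.

\section{Preliminaries}\label{pre}

\subsection{Quoted results}

\begin{thm}[{\cite[I, Thm.~0.3; II, Thm.~1.0 and \S2]{Tak1}}]\label{tak}\
\begin{enumerate}
\item $H$ is nef and big.
\item $g\le8$ and $N\le5$. Moreover $N\le3$ if $g=5$, $N=1$ if $g=7$, and $N\le2$ if $g=8$.
\item The cases No.~1.1--1.14 occur.
\item If $g=7$, then $Z$ is a flop of the blow-up of a smooth intersection of two quadrics along an elliptic curve, so $h^{1,2}(Z)=3$. If $g=8$ and $N=1$, then either $X$ is of No.~1.13 and $h^{1,2}(Z)=2$, or $Z$ is a flop of a $\mP^1$-bundle over $\mP^2$.
\end{enumerate}
\end{thm}

The preprint version of \cite{Tak1} still lists $N=6,7$ for $g=4$. These cases would give a standard conic bundle over $\mP^2$ with discriminant of degree 2 or 1, which is impossible.

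Since $X$ is prime, $-K_W$ is not a sum of two moving Weil divisors, that is, $W$ is \emph{indecomposable}. In particular, no quadric of rank at most 4 contains $W$.

\begin{thm}[{\cite[Thm.~6.5, Prop.~7.8]{Mu}}]\label{muk}
An indecomposable Fano 3-fold with Gorenstein canonical singularities and genus $4\le g\le 8$ is embedded by $|-K|$. For $g=4,\dots,8$ respectively, it is a complete intersection of type $(2,3)$; one of type $(2,2,2)$; a quadric section of a 4-dimensional linear section of the cone over $\mathrm G(2,5)$; a linear section of $\mathrm{OG}(5,10)$; a linear section of $\mathrm G(2,6)$.
\end{thm}

We also use two general facts.
\begin{itemize}
\item[(E)] If a Cartier divisor has Gorenstein canonical singularities, then so has the ambient variety near it, and this property is open in flat families \cite{El}.
\item[(L)] Let $Y$ be a general member of an ample free linear system on a normal projective variety $T$ of dimension at least 4. Then $\Cl T\simeq\Cl Y$ \cite[Thm.~1]{RS}.
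\end{itemize}

\subsection{The mid point}
Since $H|_{E_i}=\sO(1)$, each $E_i$ maps isomorphically onto the plane $\Pi_i$.

\begin{lem}\label{small}
The morphism $h$ is small. Hence $W$ has isolated terminal hypersurface singularities, and two of the $\Pi_i$ meet in at most a point. Moreover, $W$ contains no other plane and no irreducible quadric surface.
\end{lem}
\begin{proof}
Let $D$ be a prime divisor on $Z$ other than the $E_i$. Write $f(D)\equiv-aK_X$ with $a\ge1$, and put $d_i=\deg D|_{E_i}$. We have $f^*(-K_X)=H+E/2$ and $(-K_X)^3=2g-2+N/2$. Computing $(H+E/2)^2D$ gives
\begin{equation}\label{num}
2H^2D+\sum d_i=a(4g-4+N).
\end{equation}
The scheme $D\cap E_i$ embeds in $h(D)\cap\Pi_i$. If $h(D)$ is a plane or a quadric surface, the left side is therefore at most $4+2N<12+N$, a contradiction.

Suppose that $D$ is $h$-exceptional. Then $\sum d_i\ge4g-4+N$, so $\gamma=h(D)$ is a curve. We have $d_i\le\deg\gamma$, and $d_i=0$ unless $\gamma\subset\Pi_i$. Thus $\gamma$ is not a line. It lies in a single $\Pi_i$ and has degree greater than $4g-4$. But $W$ is singular along $\gamma$ and generically smooth along $\Pi_i$. So some Jacobian minor, of degree at most $g-1$, vanishes on $\gamma$ and not on $\Pi_i$. This is a contradiction.
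\end{proof}

\begin{lem}\label{inc}
Suppose that $\Pi_1\cap\Pi_2=\{p\}$. Then no other $\Pi_i$ contains $p$. If $g\ge5$, then $W\cap\langle\Pi_1,\Pi_2\rangle=\Pi_1\cup\Pi_2$ as sets.
\end{lem}
\begin{proof}
Let $g\ge5$. Any further point of $\langle\Pi_1,\Pi_2\rangle$ lies on a plane meeting both $\Pi_1$ and $\Pi_2$ in lines. If the point were on $W$, this plane would lie in every quadric containing $W$, hence in $W$. This proves the second assertion.

A third plane through $p$ lies in the tangent space $T_pW=\langle\Pi_1,\Pi_2\rangle$, so it can occur only for $g=4$. In that case the quadric containing $W$ cuts $T_pW$ in a cone over $\mP^1\times\mP^1$. The cubic cuts on this cone a divisor of type $(3,3)$ containing three planes of one ruling. The residual divisor consists of planes of the other ruling, contrary to Lemma \ref{small}.
\end{proof}

\subsection{Unprojection}
Let $\ov S$ be a linear extension, by $t_1,\dots,t_k$, of the coordinate ring $R(W)$. It is a normal Gorenstein domain generated in degree 1. It defines a variety $\ov V\subset\mP^{g+1+k}$ of dimension $n=k+3$ with $\omega_{\ov V}=\sO(2-n)$, which is smooth in codimension 2.

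We call $\ov V$ an \emph{extended mid point} if it is equipped with linear spaces $\ov\Pi_i\simeq\mP^{n-1}$ in $\ov V$ such that $\ov\Pi_i\cap W=\Pi_i$. We then put $\ov\Pi=\bigcup\ov\Pi_i$ and
\[
S(\ov V)=\bigoplus_m H^0(\ov V\setminus\ov\Pi,\sO(m)).
\]

\begin{prop}\label{unproj}\
\begin{enumerate}
\item $S(\ov V)$ is a linear extension of $R(X)$. Its formation commutes with cones, and with linear sections containing $W$.
\item Every linear extension $S$ of $R(X)$ is of this form. The variety $\ov V$ and the $\ov\Pi_i$ depend only on the graded ring $S$.
\item If $\ov V$ is terminal, then $V=\Proj S(\ov V)$ is a $\mQ$-Fano variety, isomorphic to $\ov V\setminus\ov\Pi$ in codimension $1$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Adjunction gives the exact sequence
\[
0\to\sO_{\ov V}(2)\to\mathcal Hom(\sI_{\ov\Pi_i},\sO_{\ov V}(2))\to\sO_{\ov\Pi_i}\to0.
\]
Since $H^1(\sO_{\ov V}(2))=0$, the constant 1 lifts to a rational section $s_i$ of $\sO(2)$. Its only pole is a simple one along $\ov\Pi_i$.

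Remove from $\ov\Pi_i$ the singular locus of $\ov V$ and the other $\ov\Pi_j$. The removed set has codimension at least 2, because it meets $\Pi_i$ in a finite set. Suppose that $\phi\in S(\ov V)_m$ has a pole of order $a>0$ along $\ov\Pi_i$. Then $\phi/s_i^a$ restricts to a regular section of $\sO(m-2a)$ on the remaining open set, hence to a form $\psi$. The section $\phi-s_i^a\psi$ has a smaller pole along $\ov\Pi_i$, and no new poles. Therefore $S(\ov V)=\ov S[s_1,\dots,s_N]$.

The $s_i$ restrict to sections of the same kind on $\ov V'=\{t_k=0\}$. So $S(\ov V)\to S(\ov V')$ is surjective, and its kernel is $(t_k)$. Finally $S(W)=R(X)$, since $h$ is small. The assertion on cones is clear from the definition.

(2) Put $V=\Proj S$. As $|H|$ is free and embeds each $E_i$, the common zeros of $S_1$ are the $P_i$. Moreover, $V$ has type $1/2(1^n)$ at $P_i$, with orbifold coordinates in $S_1$. So on the blow-up $\widetilde V$ of the $P_i$, the space $S_1$ generates a line bundle $\widetilde H$. The resulting morphism $\varphi$ maps the exceptional divisors isomorphically onto linear spaces $\ov\Pi_i$.

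Put $\ov S=\bigoplus H^0(\widetilde V,m\widetilde H)$. The quotient $\ov S/(t_k)$ embeds in the corresponding ring of the section $\{t_k=0\}$, surjectively in degree 1. By induction on $k$, that ring is generated in degree 1. Hence $\ov S$ is a linear extension of $R(W)$, generated by $S_1$, and $\varphi\colon\widetilde V\to\ov V=\Proj\ov S$ is birational. We get $S\subset S(\ov V)$. Equality holds because both rings have the same Hilbert series, by (1).

(3) We have $-K_{\widetilde V}=(n-2)\widetilde H$, so $\varphi$ is crepant. If $\ov V$ is terminal, then $\varphi$ is small and $\widetilde V$ is terminal. Hence so is $V$, and $-K_V=\sO_V(n-2)$ is ample.
\end{proof}

Let $\ov L_i$ be the space of linear forms vanishing on $\ov\Pi_i$. Restriction identifies it with $L_i$.

\begin{lem}\label{lift}
If $\Pi_i$ and $\Pi_j$ meet, then restriction identifies $\ov L_i\cap\ov L_j$ with $L_i\cap L_j$.
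\end{lem}
\begin{proof}
Both $\ov\Pi_i$ and $\ov\Pi_j$ lie in the tangent space of $\ov V$ at $\Pi_i\cap\Pi_j$, which has dimension at most $n+1$. So $\dim\ov L_i\cap\ov L_j\ge g-3=\dim L_i\cap L_j$.
\end{proof}

\begin{lem}\label{weights}
Suppose that $g\ge5$, or that the planes span $\mP^5$. Then every extension $S$ of $R(X)$ is a polynomial ring over a linear extension $S^0$, and $S^0$ depends only on $S$.
\end{lem}
\begin{proof}
Let $d_j=\deg t_j$. The ring $S'=S[\tau_1,\dots,\tau_k]/(\tau_j^{d_j}-t_j)$ is a linear extension. The group $\Gamma=\prod\mu_{d_j}$ acts on it with invariant ring $S$. It acts on the corresponding $\ov V$, fixing $W$, and it acts trivially on each $\ov L_i$. Call $\tau_j$ \emph{high} if $d_j>1$. The $\ov L_i$ do not involve the high variables.

Choose $\Gamma$-invariant lifts of the equations of $W$. A high variable can occur in them only in a term $c\tau_j^{d_j}$ with $c$ constant or, for $g=4$, in a term $\ell\tau_j^2$ with $\ell$ an invariant linear form. The equations vanish on every $\ov\Pi_i$, so $c=0$ and $\ell\in\bigcap\ov L_i=0$. Thus $\ov V$ is a cone, and $S'$ is a polynomial ring in the high variables over a linear extension $S^0$ on which $\Gamma$ acts trivially. Taking invariants proves the first assertion. Finally, $S^0$ is the intersection of $S$ with the fraction field of $\mC[S_1]$.
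\end{proof}

We say that $\ov V$ is a \emph{pull-back} of $\ov\Sigma$ if the equations of $\ov V$ and the $\ov\Pi_i$ arise, by a linear substitution, from those of $\ov\Sigma$ and of given linear spaces in it. In all our cases $\ov\Sigma$ is arithmetically Cohen--Macaulay of codimension $g-2$. As $W$ is not a cone, the substitution embeds $\langle W\rangle$. So $\ov\Sigma$ is itself an extended mid point, and $\ov V$ is a cone over a linear section of it.

\section{Extending the mid point in the genus 4 case}\label{g4}

Here $W$ is the intersection of a quadric $Q$ of rank at least 5 and a cubic $\{F=0\}$.

\subsection{The classes 4A and 4B}
A quadratic form on $\mC^6$ is a sum of six squares. So if $N=1$, then $W$ is a pull-back of
\begin{equation}\label{4A}
\ov\Sigma=\Bigl\{\sum_{i=1}^3x_iy_i=\sum_{i=1}^3x_iq_i=0\Bigr\}\subset\mP^{23},\qquad q_i=\sum_{j=1}^6w_{ij}^2 .
\end{equation}

Two meeting planes have ideal $(z)+(x_1,x_2)(y_1,y_2)$. Since $Q$ has rank at least 5, we may write $Q=zu+\det(x,y)$ with a linear form $u$. Modulo $Q$, the cubic is $zq+{}^txMy$ with $M$ a symmetric matrix of linear forms. So in the class 4B, $W$ is a pull-back of
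\begin{equation}\label{4B}
\ov\Sigma=\{zu+\det(x,y)=zq+{}^txMy=0\}\subset\mP^{14},\qquad q=\sum_{j=1}^6w_j^2,
\end{equation}
where $u$ and the three entries of $M$ are now coordinates.

\subsection{The other configurations}
If $Q$ has rank 5, all the planes pass through its vertex, and Lemma \ref{inc} gives 4A or 4B. So from now on $Q=\mathrm G(2,4)$.

Suppose that $\alpha$ of the planes consist of the lines through points $p_i\in\mP^3$, and that $\beta\le\alpha$ belong to the other family. Planes of one family meet. Planes of different families are disjoint, since they cannot share a line. No three $p_i$ are collinear, by Lemma \ref{inc}. No four are coplanar, since otherwise $F$ would vanish on four lines of a further plane of $Q$.

If $\alpha\ge3$ and $\beta\ge1$, consider the plane of $Q$ formed by the lines in $\langle p_1,p_2,p_3\rangle$. The cubic vanishes on three lines in it and at a point off these lines. So this plane lies in $W$, which is impossible.

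If $\alpha=\beta=2$, put $a=\Pi_1\cap\Pi_2$ and $b=\Pi_3\cap\Pi_4$.
\begin{itemize}
\item If the line $ab$ is not on $Q$, then $Q\cap T_aQ\cap T_bQ$ is a smooth quadric surface. It meets $\Pi$ in four disjoint lines, so it lies in $W$.
\item If $ab\subset Q$, take the plane through $ab$ in the family of $\Pi_1$. It meets $\Pi_3$ and $\Pi_4$ in lines missing $a$, and $F$ is singular at $a$. So it lies in $W$.
\end{itemize}
Both contradict Lemma \ref{small}. We are left with
\[
(\alpha,\beta)=(3,0),\ (4,0),\ (5,0),\ (1,1),\ (2,1),
\]
which are the classes 4C--4G. Each configuration is projectively unique and spans $\mP^5$.

Let $G_1,\dots,G_r$ be a basis of $H^0(Q,\sI_\Pi(2))$, and put
\begin{equation}\label{div}
\ov\Sigma_F=\Bigl\{F+\sum_{j=1}^rt_jG_j=0\Bigr\}\subset Q*\mP^{r-1},\qquad\ov\Pi_i=\Pi_i*\mP^{r-1}.
\end{equation}
Up to a change of coordinates, this variety depends only on $F$ modulo the ideal $(G_1,\dots,G_r)$.

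\begin{prop}
In the classes 4C--4G, every extended mid point is a pull-back of $\ov\Sigma_F$.
\end{prop}
\begin{proof}
In 4F and 4G take two disjoint planes. In the other classes take three planes. The corresponding $\ov L_i$ have zero intersection. They span a space of dimension 6, by Lemma \ref{lift} in the second case. So the quadric containing $\ov V$ is a form in these six variables, that is, a cone over $Q$.

Each $\ov\Pi_i$ is a maximal linear space in this cone, hence is the cone over $\Pi_i$. Expand the cubic in the vertex variables. Every coefficient vanishes on $\Pi$, and no nonzero linear form does.
\end{proof}

\subsection{Normal forms}
In 4F we have $Q=\sum x_iy_i$ and $I_\Pi=(x)(y)$. So $r=8$ and we may take $F=0$. This is the variety of \cite[\S4.1]{Tak3}.

In 4C and 4D, write $Q=\sum_{i=1}^3a_ib_i$. We take $\Pi_i=\{a_i=b_j=b_k=0\}$ for $\{i,j,k\}=\{1,2,3\}$, and $\Pi_4=\{a=0\}$. The ideal of $\Pi$ is generated by
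\begin{align*}
\text{4C: }&a_ib_i,\quad b_ib_j\ (i\ne j),\quad a_1a_2a_3;\\
\text{4D: }&a_ib_i,\quad a_1a_2a_3,\quad a_1b_2b_3,\quad b_1a_2b_3,\quad b_1b_2a_3.
\end{align*}
Thus $r=5$ and $r=2$ respectively. Each cubic generator occurs in $F$ with nonzero coefficient, since otherwise $W$ contains the coordinate plane of its three variables. The diagonal torus preserving the quadric acts on these monomials by independent characters. So we may take $F$ to be the sum of the cubic generators, and $\ov\Sigma_F$ is independent of $X$.

In 4E, take $p_5=(1,1,1,1)$ and the coordinate points. On $\Pi_5$ the three $a_ib_i$ become, up to sign, the products $(u_i-u_j)(u_k-u_l)$ with $\{i,j,k,l\}=\{1,2,3,4\}$. These span a 2-dimensional space. Hence $r=0$ and $\ov\Sigma_F=W$.

In 4G, write $Q=zu+\det(x,y)$ with $x,y\in\mC^2$, and
\[
\Pi_1=\{z=x=0\},\qquad\Pi_2=\{z=y=0\},\qquad\Pi_3=\{u=0,\ x=y\}.
\]
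The $G_j$ are a basis of $zL_3$, so $r=3$. Modulo $Q$ and the $G_j$, a cubic containing $\Pi$ has the form
\[
F=uf_2(x,y)+f_3(x,y,x-y),
\]
where $f_2$ and $f_3$ are binary forms of degrees 2 and 3, written in polarized form. The cone $Q\cap\{z=0\}$ is swept out by the planes $\{x=\lambda v,\ y=\mu v\}$, $[v]\in\mP^1$. On these planes
\begin{equation}\label{4G}
F=\lambda\mu\bigl(uf_2(v)+(\lambda-\mu)f_3(v)\bigr).
\end{equation}
By Lemma \ref{small}, $f_2$ and $f_3$ have no common zero.

The automorphisms of $(Q,\Pi)$ include $\mathrm{GL}_2$, the scaling $(z,u)\mapsto(z/c,cu)$, and
\[
(x,y,u)\mapsto\bigl(x+za,\ y+za,\ u-\det(x-y,a)\bigr),\qquad a\in\mC^2.
\]
The last maps add arbitrary linear multiples of $f_2$ to $f_3$. So there are two normal forms:
\[
\text{(I) }(f_2,f_3)=(v_1v_2,\ v_1^3+v_2^3),\qquad\text{(II) }(f_2,f_3)=(v_1^2,\ v_2^3).
\]
The type is an invariant of $X$. Indeed, the residual surface in $W\cap\langle\Pi_1,\Pi_2\rangle$ meets $\Pi_1$ in a cubic curve, which is nodal in type I and cuspidal in type II.

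A mid point that is a linear section of $\ov\Sigma_F$ has a smooth quadric, so its span misses the vertex. It is obtained by substituting linear forms for the $t_j$, and therefore has the same type as $F$.

\section{Extending the mid point in the genus 5 case}\label{g5}

If $N=1$, then every extended mid point is a pull-back of $\{Mx=0\}\subset\mP^{15}$, where $M$ is a generic $3\times4$ matrix. This is the variety of \cite[\S6.1]{Tak3}.

\subsection{The class 5B}
By Lemma \ref{lift}, the ideal of $\ov\Pi$ is $(z_1,z_2)+(x_1,x_2)(y_1,y_2)$. Modulo $z_1,z_2$, the three quadrics are bilinear forms in $x$ and $y$. By Lemma \ref{inc} they have no common zero on $\mP^1\times\mP^1$. So, after a change of coordinates, they are the coefficients of the product of two binary linear forms $x$ and $y$. Hence every extended mid point is a pull-back of
\begin{equation}\label{5B}
\ov\Sigma=\{z_1u+z_2v=xy\}\subset\mP^{11},
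\end{equation}
where $u$ and $v$ are generic binary quadratic forms.

\subsection{The class 5C}
Write $L_1=\langle x_1,x_2,x_3,z\rangle$ and $L_2=\langle y_1,y_2,y_3,z\rangle$. The equations of $W$ are
\[
b_k(x,y)+z\bigl(\ell_k(x)+m_k(y)+c_kz\bigr)=0\qquad(k=1,2,3),
\]
with $b_k$ bilinear. Let $z_1\in\ov L_1$ and $z_2\in\ov L_2$ be the lifts of $z$. If $z_1=z_2$, then $\ov V$ is a pull-back of
\[
\ov V_6=\{b_k(x,y)+zt_k=0\}\subset\mP^9.
\]
If $z_1\ne z_2$, the quadrics of $\ov V$ lie in $\ov L_1\otimes\ov L_2$ and are determined by their restrictions. Then $\ov V$ is a cone over
\[
\ov V_4=\{b_k(x,y)+z_2\ell_k(x)+z_1m_k(y)+c_kz_1z_2=0\}\subset\mP^7.
\]

\subsection{Three planes}
Suppose that the three planes are pairwise disjoint. Then $\Pi_3\cap\langle\Pi_1,\Pi_2\rangle$ contains a line. Through each point of this line passes a line meeting $\Pi_1$ and $\Pi_2$. These trisecants lie in $W$ and sweep out a quadric surface, contrary to Lemma \ref{small}.

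So two of the planes meet. The third meets their span in a nonempty linear space, which is a single point by Lemma \ref{inc}. Thus the third plane meets exactly one of the two, and the planes span $\mP^6$. This is the class 5D.

We may take $\Pi_1,\Pi_2$ as in 5C and $L_3=\langle x_1,x_2,y_1,y_2\rangle$. By Lemma \ref{lift}, $\ov L_3\subset\ov L_1+\ov L_2$. If $z_1=z_2$, the three $\ov L_i$ span a 7-dimensional space and have zero intersection, so $\ov V$ is a cone over $W$. Otherwise $\ov V$ is a cone over $\ov V_4$. The latter contains $\{x_1=x_2=y_1=y_2=0\}$, so it is an extended mid point.

\section{Extending the mid point in the genus 6, 7 and 8 cases}\label{g678}

Let $G$ be $\mathrm G(2,5)$, $\mathrm{OG}(5,10)$ or $\mathrm G(2,6)$ for $g=6,7,8$ respectively. For $g=6,8$, no skew form of rank 2 vanishes on $W$. Otherwise a Pl\"ucker relation would restrict to a quadric of rank at most 4.

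For $g=6$, it follows that the linear section of $G$ underlying $W$ is smooth. Since $W$ has hypersurface singularities, it misses the vertex of the cone. The smooth quintic del Pezzo 3-fold contains no plane, so $W$ is not a double cover of it. Hence $W$ is a quadric section of the smooth 4-fold $A=G\cap\mP^7$, as in \cite[\S2.5]{Tak3}. In all three cases, then, $W$ is a complete intersection in $G$.

\begin{lem}\label{homog}
Let $\ov V$ be an extended mid point. There is a linear map $\lambda$, extending the embedding of $\langle W\rangle$ in $\langle G\rangle$, such that $\ov V=\lambda^{-1}(G)$ for $g=7,8$, and $\ov V$ is a quadric section of $\lambda^{-1}(G)$ for $g=6$. For each $i$, the image $\Lambda_i=\lambda(\ov\Pi_i)$ is a linear space in $G$ containing $\Pi_i$, and the image of $\lambda$ is $\langle W,\Lambda_i\rangle$.
\end{lem}
\begin{proof}
Let $B=P/I$ be the coordinate ring of $G$ and $\mathcal N$ its normal bundle. On the Grassmannians $\mathcal N=\wedge^2\mathcal Q(1)$, with $\mathcal Q$ the universal quotient bundle. On $\mathrm{OG}(5,10)$ we have $\mathcal N=\mathcal U(2)$, with $\mathcal U$ the universal subbundle.

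By Bott's theorem, the twists of $\mathcal N$ have no intermediate cohomology, $H^0(\mathcal N(-1))=B_1^*$ and $H^0(\mathcal N(-2))=0$. By the Koszul complex, $B_1^*\to H^0(W,\mathcal N(-1)|_W)$ is surjective and $H^0(W,\mathcal N(-2)|_W)=0$.

Lift $P\to R(W)$ to $P\to\ov S$. Modulo $(t)^2$, the image of $I$ defines $k$ elements of $H^0(W,\mathcal N(-1)|_W)$. We make them zero by changing the lift. The image of $I$ then defines elements of $H^0(W,\mathcal N(-2)|_W)=0$. As $I$ is generated by quadrics, we obtain a homomorphism $B\to\ov S$, and hence $\lambda$.

Now $B[t_1,\dots,t_k]\to\ov S$ is surjective. By flatness over $\mC[t]$, its kernel is generated by lifts of the equations of $W$ in $G$. This proves the first assertion. The last one holds because $W$ and $\ov\Pi_i$ span $\mP^{g+1+k}$.
\end{proof}

A $\rho$-plane is a maximal linear space in a Grassmannian. The $\sigma$-plane $\{v\in U\subset\mC^4\}$ lies in a unique maximal linear space, namely $\mP_v=\{U\ni v\}$. We have $\mP_v\cap\langle W\rangle=\Pi_i$, because neither $W$ nor $A$ contains a 3-space.

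\subsection{Genus 6}
The planes in $A$ are known \cite[\S3]{DIM}. There is one $\rho$-plane. The $\sigma$-planes are parametrized by $\mP^1$, on which $\operatorname{Aut}A$ acts as $\mathrm{PGL}_2$. Each of them meets the $\rho$-plane in a line, and any two of them meet in a point. By Lemmas \ref{small} and \ref{inc}, $X$ is of class 6A, 6B or 6C.

For a $\sigma$-plane, $\langle W,\mP_v\rangle$ is the hyperplane defined by a skew form of rank 4 with kernel $\mC v$. In 6A, let $y_1,\dots,y_5$ be the equations of $\mP_v$ in this hyperplane $\mP^8$. Their pull-backs by $\lambda$ are a basis of $\ov L_1$. So $\ov V$ is a pull-back of
\[
\{\textstyle\sum y_jt_j=0\}\subset(G\cap\mP^8)*\mP^4 .
\]

In 6B the image of $\lambda$ is $\langle W\rangle$. The same holds in 6C, since the two hyperplanes $\langle W,\mP_v\rangle$ are different. So in both classes $\ov V$ is a quadric section of a cone over $A$, and the $\ov\Pi_i$ are cones over the $\Pi_i$. Hence $\ov V$ is a pull-back of the variety \eqref{div}, with $Q$ replaced by $A$, with $F$ the quadric defining $W$, and with the $G_j$ a basis of $\bigcap L_i$.

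In 6B we have $r=5$ and may take $F=0$. The varieties found for 6A and 6B are those of \cite[\S4.2]{Tak3}.

In 6C we use the equations of $A$ from \cite[\S2.5]{Tak3}:
\begin{gather*}
y_4x_1+y_3x_2+y_2x_3=y_3x_1+y_2x_2+y_1x_3=0,\\
y_5(x_1,x_2,x_3)=(y_2^2-y_1y_3,\ y_1y_4-y_2y_3,\ y_3^2-y_2y_4).
\end{gather*}
We may assume that $\Pi$ has ideal $(y_2,y_3,y_5)+(y_1,x_1)(y_4,x_3)$. The $G_j$ are $y_2,y_3,y_5$. Modulo them, the ideal of $A$ is $(y_4x_1,y_1x_3,y_1y_4)$, so $F\equiv cx_1x_3$. Here $c\ne0$, because $W$ does not contain the $\rho$-plane $\{y=0\}$. Thus
\[
\ov\Sigma=\{x_1x_3+t_1y_2+t_2y_3+t_3y_5=0\}\subset A*\mP^2 .
\]

\subsection{Genus 7}
The lines through a point of $G$ are parametrized by $\mathrm G(2,5)$. So the plane $\Pi$ lies in exactly two maximal linear spaces $\Lambda\subset G$, of dimensions 3 and 4. By Lemma \ref{homog}, $\ov V$ is a pull-back of one of the two extended mid points $G\cap\langle W,\Lambda\rangle$. They have dimensions 4 and 5.

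\subsection{Genus 8}
If some $\Pi_i$ is a $\rho$-plane, then $\ov V$ is a cone over $W$ by Lemma \ref{homog}.

Let $\mathcal A$ be the 5-dimensional space of skew forms defining $W$. For a $\sigma$-plane, $\langle W,\mP_v\rangle$ is defined by the 3-dimensional subspace $\mathcal A_v$ of forms with $v$ in their kernel. In 8A, $\ov V$ is therefore a pull-back of the 5-fold $G\cap\langle W,\mP_v\rangle$. The net $\mathcal A_v$ on $\mC^6/\mC v$ contains no form of rank 2. So it defines the smooth quintic del Pezzo 3-fold, and is unique up to $\mathrm{GL}_5$. We recover the variety of \cite[\S3.1]{Tak3}.

For two $\sigma$-planes, $v$ and $v'$ are independent. The space $\mathcal A_v\cap\mathcal A_{v'}$ consists of forms on a 4-dimensional space, and none has rank 2. So it has dimension at most 1, and $\mathcal A_v+\mathcal A_{v'}=\mathcal A$. Hence the image of $\lambda$ is $\langle W\rangle$, and $\ov V$ is again a cone over $W$.

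\section{Existence of the classes}\label{exist}

The classes 5A, 5D, 6A, 6B, 6C, 7, 8A and 8C are nonempty by Theorem \ref{tak}(3) and \cite[\S\S2.5--2.6]{Tak3}. For the others we construct mid points directly. In particular, we obtain both types in 4G.

\begin{lem}\label{conv}
Let $W$ be an anticanonically embedded 3-fold containing $N$ planes, any two of which meet in at most a point. Suppose that all singular points are nodes lying on one or two of the planes, that some node lies on just one, and that $\operatorname{rank}\Cl W\le N+1$. Then $W$ is the mid point of a prime $X$.
\end{lem}
\begin{proof}
At each node choose the small resolution to which the planes lift isomorphically. Two planes through a node belong to the same ruling, so this is possible and separates them. We get a smooth $Z$ with disjoint planes $E_i$ of normal bundle $\sO(-2)$. The divisor $E$ is ample over $W$, so $Z$ is projective.

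The divisor $2H+E$ is nef, and is trivial exactly on the curves in $E$. By the base point free theorem it contracts the $E_i$ to $1/2(1,1,1)$-points of a $\mQ$-Fano 3-fold $X$ of Picard number 1. The curve over a node lying on just one plane has anticanonical degree $1/2$ on $X$. Twice any Weil divisor is Cartier, so $X$ is prime.
\end{proof}

\subsection{Genus 4}
Take $Q$ smooth. In 4A--4F the sheaf $\sI_\Pi(3)$ is globally generated. This is clear from the generators in Section \ref{g4}, except for 4E.

In 4E, let $\ell_{ij}\in L_i\cap L_j$ cut out the lines meeting $\ov{p_ip_j}$. Consider the cubics in $\ell_{ab}\ell_{cd}L_e$ with $\{a,b,c,d,e\}=\{1,\dots,5\}$. Suppose that a line $l$ contains at most one $p_i$. We can choose $e$ so that the other four points are off $l$ and no three of them are coplanar with $l$. Then some $\ell_{ab}\ell_{cd}$ is nonzero at $l$. At $l=\ov{p_4p_5}$ the forms $\ell_{12},\ell_{13},\ell_{23}$ are nonzero, so our cubics generate $L_4L_5$. This proves global generation.

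By Bertini's theorem, a general $W$ in 4A--4F has only nodes, all on $\Pi$.

In 4G, fix $F$ of either type and take $W=\{F+zq=0\}$ with $q\in H^0(\sI_{\Pi_3}(2))$ general. The base locus is $\Pi_3\cup\{z=F=0\}$. By \eqref{4G}, the surface $\{z=F=0\}$ is singular only at $p=\Pi_1\cap\Pi_2$ and along two curves in $\Pi_1\cup\Pi_2$, where two sheets cross transversally. At its smooth points $W$ is smooth. Along the two curves $W$ has a local equation $\xi\eta+z(q+q_0)$ with $q_0$ fixed, which gives nodes. At $p$ the quadratic part is $f_2(x,y)-q(p)\det(x,y)$, which is nondegenerate. Along $\Pi_3\setminus\{z=0\}$ the linear system generates the ideal of $\Pi_3$. So again $W$ has only nodes, all on $\Pi$.

For a cubic section of $Q$ with $\mu$ nodes, Cynk's formula \cite[Thm.~1]{Cy} reads
\[
\operatorname{rank}\Cl W=1+h^0(Q,\sI_{\operatorname{Sing}W}(2))-(20-\mu).
\]
Its hypotheses $H^2(\Omega_Q)=H^3(\Omega_Q(-3))=0$ hold. The nodes on $\Pi_i$ are the zeros of a section of $\mathcal N^*_{\Pi_i/Q}(3)\simeq T_{\mP^2}(1)$. There are seven of them, and by the Koszul complex they lie on no conic.

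Let $e$ be the number of meeting pairs of planes. Then $\mu=7N-e$. By Section \ref{g4},
\[
h^0(\sI_{\operatorname{Sing}W}(2))=h^0(\sI_\Pi(2))=20-6N+e .
\]
So the rank is $N+1$, and Lemma \ref{conv} applies.

\subsection{The classes 5B, 5C and 8B}
The variety \eqref{5B} is smooth where $z\ne0$. Suppose that $z=x=0$ and $y\neq0$. Two of the equations eliminate $x$. The third is $z_1u(\eta)+z_2v(\eta)=0$, where $\eta$ is the root of $y$. The case $z=y=0$, $x\ne0$ is symmetric. Suppose that $z=x=y=0$ and that $u,v$ are independent. Two of the equations eliminate $z$. The third is a nonzero bilinear form in $x$ and $y$, which is nondegenerate for general $u,v$. The remaining points form a set of codimension 5.

So a general 3-dimensional linear section has only nodes, placed as in Lemma \ref{conv}. The complement of $\ov\Pi$ is an affine space bundle over $\mP^1$, so $\Cl\ov\Sigma$ has rank at most 3. By (L), the class 5B is nonempty.

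A general intersection of three quadrics containing two disjoint planes is a general hyperplane section of a general $\ov V_4$. The complement of $\ov\Pi$ in $\ov V_4$ is a $\mC^*$-bundle over a smooth complete intersection of type $(1,1)^3$ in $\mP^3\times\mP^3$. So $\Cl\ov V_4$ has rank at most 3. The singularities of $\ov V_4$ are transversal nodes along a curve in each $\ov\Pi_i$, where a general $3\times4$ matrix of linear forms drops rank. By (L) and Lemma \ref{conv}, the general such intersection is a mid point of class 5C.

For 8B, take a general $\mP^9$ containing the $\rho$-plane $\Pi=\mathrm G(2,V^3)$ of $G=\mathrm G(2,6)$. By Bertini's theorem $W=G\cap\mP^9$ has only nodes, all on $\Pi$. It is singular, since it contains a plane.

Projection from $\Pi$ defines a morphism on $\operatorname{Bl}_\Pi G$. It maps the exceptional divisor birationally onto the determinantal cubic in $\mP(V^3\otimes\mC^6/V^3)$. Elsewhere it contracts only curves in the locus $\{U\cap V^3\neq0\}$, which has codimension 2. So the morphism is small, and (L) applied to its Stein factorization gives $\operatorname{rank}\Cl W\le2$. Lemma \ref{conv} applies.

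\section{Embedding theorem}\label{emb}

For the classes in Theorem \ref{main}(1) and (2), put $\Sigma=\Proj S(\ov\Sigma)$. By Proposition \ref{unproj}, $X$ is a linear section of $\Sigma$. In Takagi's five classes, his key variety is isomorphic to $\ov\Sigma\setminus\ov\Pi$ in codimension 1, so it equals $\Sigma$. It remains to establish the properties of $\Sigma$ in the other classes.

\subsection{Singularities}
Call a point of an extended mid point \emph{mild} if it lies on a subvariety of dimension at most 3 that has canonical singularities and is locally cut out by a regular sequence. Call a point a \emph{$cA$ point} if it is smooth, or is a hypersurface singularity whose quadratic part has rank at least 2. A $cA$ point is mild, since a general surface section through it is Du Val.

\begin{lem}\label{mild}
If an extended mid point $\ov V$ is not terminal, then it contains a subvariety of codimension $4$ with no mild point.
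\end{lem}
\begin{proof}
The affine cone over $W$ is Gorenstein and canonical. By (E), so are $\ov V$ and all its linear sections containing $W$. Let $T$ be the centre of a crepant exceptional divisor over $\ov V$.

Suppose that a point of $T$ lies on a canonical subvariety cut out by a regular sequence $\psi_1,\dots,\psi_m$. Near this point, $\psi$ is a flat map to $\mC^m$ with canonical fibres. We claim that $T$ dominates $\mC^m$. Otherwise, near a general point, $T$ lies in the preimage $D$ of a smooth hypersurface. The divisor $D$ is canonical by (E), so $(\ov V,D)$ is purely log terminal by inversion of adjunction \cite[Thm.~5.50]{KM}. But our exceptional divisor has discrepancy at most $-1$ for this pair. This proves the claim, and so $\dim T\ge m$.

Applying this to a 4-dimensional linear section containing $W$ gives $\operatorname{codim}T\le4$. On the other hand, $\ov V$ is terminal near the terminal complete intersection $W$. So $T\cap W=\emptyset$, and $\operatorname{codim}T=4$. By the claim, $T$ has no mild point.
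\end{proof}

\begin{prop}\label{term}
$\ov\Sigma$ is terminal in the classes 4A, 4B, 4C, 4D, 4G, 5B and 6C.
\end{prop}
\begin{proof}
For 5B, the computation in Section \ref{exist} shows that all points outside a set of codimension 5 are $cA$.

For 4A and 4B, let $\Phi$ be the affine variety defined by \eqref{4A} or \eqref{4B}, with the $q_i$ or $q$ regarded as coordinates. The affine cone over $\ov\Sigma$ is flat over $\Phi$, and smooth over it outside codimension 6. So it suffices to check that $\Phi$ is $cA$ outside codimension 5.

In 4A, $\Phi$ is smooth where $x\neq0$. At any other point except the origin, eliminating one $x_i$ leaves a smooth point or a transversal node. The origin has codimension 7.

In 4B, $\Phi$ is smooth where $z\ne0$. If $u\ne0$ or $q\ne0$, eliminating $z$ leaves the equation $u\,{}^txMy-q\det(x,y)=0$. If $z=u=q=0$ and $(x,y)\ne0$, the first equation is smooth, and the second has the term $zq$ but no term $q^2$. So $\Phi$ is $cA$ outside $\{z=q=x=y=uM=0\}$, which has codimension 5.

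In the remaining classes $\ov\Sigma$ has the form \eqref{div}. Consider a point off the vertex, lying over a point $p$ of $Q$ or $A$. If some $G_j$ does not vanish to order 2 at $p$, the point is $cA$, because the equation is linear in $t_j$. All the $G_j$ vanish to order 2 only in the following two situations.
\begin{itemize}
\item The class is 4G and $p\in\Pi_3\cap\{z=0\}$. Then $F$ has nonzero differential by \eqref{4G}.
\item The point $p$ lies on two planes. Then the quadratic part of the equation is bilinear in the local equations of the two planes. It is nonzero, since by the normal forms the quadratic part of $F$ is not a combination of those of the $G_j$.
\end{itemize}
So all points off the vertex are $cA$. The vertex has codimension 4, and it remains to find one mild point on it.

In 4C, 4D and 6C, the base scheme of the $G_j$ is a reduced union of planes. So a general combination $G$ defines a 3-fold that is smooth outside a curve. A general hyperplane section of this 3-fold is a normal del Pezzo surface of degree 4 or 5 with hypersurface singularities. It is not a cone, so it is Du Val \cite{HW}. The affine cone over it is canonical. It is the tangent cone of a 3-dimensional section of $\ov\Sigma$ through the vertex point corresponding to $G$. That point is mild by (E).

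In 4G, take the vertex point corresponding to $G=zu$. Cut by the other vertex coordinates and by $u=\ell(x,y)$, with $\ell$ general. Give $z$ weight 2 and $x,y$ weight 1. After absorbing $f_2$ into $z$, the initial forms define
\[
\{\det(x,y)=z\ell+f_3(x,y,x-y)=0\}\subset\mC^5 .
\]
The cubic does not vanish on the conic $\det=\ell=0$. So this complete intersection is normal, and it is $cA$ away from the origin. Its $a$-invariant is $5-6<0$, so it has rational singularities by the criterion of Flenner and Watanabe \cite{Wa}. The point is mild by (E).
\end{proof}

\subsection{Proof of Theorem \ref{ext}}
By Lemma \ref{weights} and Proposition \ref{unproj}, it suffices to classify extended mid points. This was done in Sections \ref{g4}--\ref{g678}. We only have to check that the varieties found there are not cones.

A vertex would lie on every $\ov\Pi_i$ and would have multiplicity $2g-2$. For $g\le6$ the equations exclude this; for \eqref{div} one uses the independence of the $G_j$. For $g=7,8$, the span of the variety would lie in a tangent space of $G$. But $G$ meets its tangent spaces in codimension $3<g-2$. \qed

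\subsection{Proof of Theorem \ref{main}(1) and (2)}
By Propositions \ref{unproj}(3) and \ref{term}, $\Sigma$ is a $\mQ$-Fano variety. It is rational, because the equations of $\ov\Sigma$ can be solved linearly for some of the variables, over a rational base.

By Section \ref{exist}, $\Sigma$ has a prime 3-fold $X$ as a linear section. A general 3-dimensional linear section $X'$ is then a deformation of $X$ with the same singularities, so it is also prime. Its mid point $W'$ is a general linear section of $\ov\Sigma$. By (L),
\[
\Cl\Sigma\simeq\Cl(\ov\Sigma\setminus\ov\Pi)\simeq\Cl(W'\setminus\Pi')\simeq\Cl X' .
\]
So $\Sigma$ is $\mQ$-factorial of Picard number 1. This proves (1).

In 4G both types occur, by Section \ref{exist}. By Section \ref{g4}, each of the two key varieties contains members of only one type. By Theorem \ref{ext}, the same holds for any extension of a member. This proves (2). \qed

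\section{Non-existence of key varieties}\label{non}

Consider the Hilbert scheme of tuples $(W,\Pi_1,\dots,\Pi_N)$ in $\mP^{g+1}$. The \emph{number of moduli} of a $\mathrm{PGL}_{g+2}$-stable constructible subset is its dimension minus $\dim\mathrm{PGL}_{g+2}$.

\begin{lem}\label{mod}
The classes 4E, 5C, 5D, 7, 8B and 8C contain families with at least $9$, $15$, $10$, $13$, $9$ and $8$ moduli respectively.
\end{lem}
\begin{proof}
For 5C, the nets of quadrics containing two disjoint planes form $\mathrm G(3,16)$, of dimension 39. The stabilizer of the planes has dimension 24. By Section \ref{exist}, a general net gives a mid point.

In the other cases we deform $Z$. The $E_i$ persist, since their normal bundles have $H^1=0$. So small deformations of $Z$ come from prime 3-folds with the same $g$ and $N$, and these invariants determine the class, except for 8B.

The members of 8A form one connected family containing No.~1.13, so they have $h^{1,2}(Z)=2$. Those of 8B are not of No.~1.13 \cite[\S2.6]{Tak3}, so they have $h^{1,2}(Z)=0$. Hence 8B is also preserved.

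The mid point with its planes determines $Z$, and $H^3(T_Z)=0$. So the number of moduli is at least
\[
h^1(T_Z)-h^2(T_Z)-h^0(T_Z)=-\chi(T_Z)=18-g-N+h^{1,2}(Z).
\]
For the class 7 we use $h^{1,2}(Z)=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(3)}]
It suffices to show that the members lying in a given $\Proj S$ have fewer moduli than the family of Lemma \ref{mod}. By Lemma \ref{weights} we may assume that they are linear sections. By Proposition \ref{unproj}(2), their mid points are then linear sections of one fixed variety from Sections \ref{g4}--\ref{g678}.

If that variety has dimension $k+3$, these sections come from linear embeddings $\mP^{g+1}\to\mP^{g+1+k}$. So they have at most $(g+2)k$ moduli. This bound is 0 for 4E, 8B and 8C. It is 7 for the 4-folds in genus 5, and 9 for the 4-fold in genus 7. Two varieties remain.

\emph{The 6-fold $\ov V_6$ in 5C.} A section with disjoint planes misses $\{x=y=z=0\}$. So it is obtained by substituting linear forms for the $t_k$. Its quadrics restrict on $\langle\Pi_1,\Pi_2\rangle$ to the fixed net $\langle b_1,b_2,b_3\rangle$. For a general member of 5C, this restriction is a general point of $\mathrm G(3,9)$. Since $\dim\mathrm G(3,9)=18>16=\dim(\mathrm{PGL}_3\times\mathrm{PGL}_3)$, the sections of $\ov V_6$ lie in a proper closed subset of the family.

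\emph{The 5-fold in genus 7.} Write the half-spin representation as $\wedge^0\oplus\wedge^2\oplus\wedge^4$ of $\mC^5$, with $\Lambda=\mP(\wedge^4)$. Then
\[
\langle W,\Lambda\rangle=\mP(K'\oplus\wedge^4)\quad\text{for a 6-dimensional }K'\subset\wedge^0\oplus\wedge^2 .
\]
The hyperplane $\mP(\wedge^2\oplus\wedge^4)$ is tangent to $G$ along $\Lambda$. It does not contain $W$, since $W$ is generically smooth along $\Pi$. So $K'\not\subset\wedge^2$.

The group $\exp(\wedge^2)$ preserves $G$ and $\Lambda$. Using it, we may assume that $K'=\wedge^0\oplus K$ with $K\subset\wedge^2$ of dimension 5. The 6-dimensional group $\exp(K)\rtimes\mC^*$ preserves the 5-fold, and acts faithfully on $\mP(K')$ by translations and dilations.

The span of any mid point in the 5-fold projects onto $\mP(K')$, because it meets $\Lambda$ in a plane. So this group acts freely on the linear embeddings $\mP^8\to\mP^{10}$ in question, and it does not change the resulting tuple. The sections therefore have at most $18-6=12<13$ moduli.
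\end{proof}

\end{document}
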